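\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Global Solutions for Incompressible Viscoelastic Fluids
through an Extended System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei, Liu and Zhou on global
solutions of the incompressible viscoelastic system with small $H^2$
data. It covers the whole space and the torus, two and three
dimensions, and general strain energies. Adding $\nabla\log\det F$ to
the projected momentum equation produces a system that is dissipative
whether or not the flow is incompressible. One energy inequality then
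bounds its Fourier truncations for all time, and incompressibility is
recovered in the limit. No local existence theorem or continuation
criterion for the equations is needed.
\end{abstract}

\section{Introduction}

Viscosity removes kinetic energy from a viscoelastic fluid, but it
does not act directly on the energy stored in the deformation. The
stability of the rest state therefore depends on the exchange between
the two. We study this question for the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\nabla\cdot v=0,\\
v_t+v\cdot\nabla v+\nabla p=\mu\Delta v+\nabla\cdot S(F),\\
F_t+v\cdot\nabla F=\nabla v\,F
\end{array}\right.
\end{equation}
on $\Omega=\mathbb R^n$ or $\mathbb T^n$, $n=2,3$. The unknowns are
the velocity $v$, the pressure $p$ and the deformation tensor $F=I+E$.
The viscosity $\mu$ is positive, and
$S(F)=\frac{\partial W}{\partial F}F^T$ is the stress of a strain
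energy $W$ that is smooth on $\{\det F>0\}$. We write
$(\nabla v)_{ij}=\partial_jv_i$ and
$(\nabla\cdot F)_i=\partial_jF_{ij}$, and sum over repeated indices.

The initial data
\begin{equation}\label{data}
v(0)=v_0,\qquad F(0)=F_0=I+E_0
\end{equation}
are required to satisfy
\begin{equation}\label{con}
\nabla\cdot v_0=0,\qquad \det F_0=1,\qquad
(F_0)_{lm}\partial_l(F_0)_{ij}=(F_0)_{lj}\partial_l(F_0)_{im}.
\end{equation}
These are the constraints of \cite{LLZ}, except that we omit
$\nabla\cdot E_0^T=0$, which will not be used. Of the material we
assume only that, for some $\beta>0$ and $\lambda\in\mathbb R$,
\begin{equation}\label{stress}
S(I+E)=S(I)+\beta^2(E+E^T)+\lambda(\tr E)I+O(|E|^2).
\end{equation}
This holds for the Hookean stress $S=FF^T$. It also holds, with
$\lambda=\alpha^2-2\beta^2$, under the stress-free and
Legendre--Hadamard conditions of \cite{LLZ}, which read
\[
\frac{\partial W}{\partial F}(I)=0,\qquad
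\frac{\partial^2W}{\partial F_{il}\partial F_{jm}}(I)
=(\alpha^2-2\beta^2)\delta_{il}\delta_{jm}
+\beta^2(\delta_{im}\delta_{jl}+\delta_{ij}\delta_{lm})
\]
with $\alpha>\beta>0$.

We shall prove that \eqref{sys}--\eqref{con} has a unique global
solution when the $H^2$ norm of $(v_0,E_0)$ is at most a constant times
$\min\{1,\mu\}$. The statement is Theorem \ref{main}. It contains the
main theorem of Lei, Liu and Zhou \cite[Theorem 4.1]{LLZ}, including
the dependence on $\mu$ given there.

Global small solutions were first found in two dimensions by Lin, Liu
and Zhang \cite{LinLZ}, and then through the incompressible limit by
Lei and Zhou \cite{LZ}. Chen and Zhang \cite{CZ} treated two and three
dimensions using the curl-free matrix $F^{-1}-I$, an idea that goes
back to Sideris and Thomases \cite{ST}. Lei, Liu and Zhou \cite{LLZ}
worked with $E$ itself. They showed that its curl stays quadratic, and
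obtained dissipation from the variable
$\Delta v+\mu^{-1}\nabla\cdot E$.

Later work has mostly changed the class of data. Critical Besov spaces
are treated in \cite{ZF}, and some large periodic data, in Lagrangian
coordinates, in \cite{JJ}. For Hookean materials, Zhu \cite{Zhu}
removed the constraints on $F_0$ in $\mathbb R^3$ by time-weighted
estimates. Wang, Xin, Yang and Yuan \cite{WXYY} recently weakened the
smallness condition in the whole space, starting from the local theory
of \cite{LinLZ,LLZ} and new blow-up criteria. Smallness independent of
$\mu$, for more regular and localized data, is the subject of
\cite{Kes,CLLM}.

The proofs in \cite{LinLZ,CZ,LLZ,ZF} construct a local solution, show
that it keeps the constraints, use them to find dissipation for $F$,
and then continue the solution. There is a reason for this order. The
dissipation depends on a nonlinear constraint, which the usual Fourier
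truncation destroys, so the global estimate is available only after an
exact solution has been built.

Our observation is that the constraint can be written into the
equation. We project out the pressure, add the force
$\nabla\log\det F$, and require neither $\nabla\cdot v=0$ nor
$\det F=1$. In the variable $U=I-F^{-1}$ the linear part of this
extended system is
\[
v_t=\mu\Delta v+\nabla\cdot U,\qquad U_t=\nabla v .
\]
It contains no pressure, and it dissipates all of $\nabla U$ when $U$
is curl-free. That condition is linear and survives truncation. The
global estimate can thus be proved for ordinary differential equations,
and one passage to the limit gives a global solution. The added force
then vanishes, by a single $L^2$ identity. This removes the local
existence theorem and the blow-up criterion. It also removes the lemmas
of \cite{LLZ} on the evolution of $\nabla\times E$ and
$\nabla\cdot E^T$, the auxiliary variable, and the pressure estimate.

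The other ingredients are borrowed. The variable $U$ comes from
\cite{ST,CZ}. The cross term in our energy is the device of Matsumura
and Nishida \cite{MN} and of Shizuta and Kawashima \cite{SK}; a similar
pairing is used for the present system in \cite{Zhu}. Solving an
unconstrained system and recovering $\nabla\cdot v=0$ afterwards is
known for the Navier--Stokes equations; see Liu, Liu and Pego
\cite{LLP}. What we believe to be new is the extension \eqref{ext}
below and its use to construct the global solution directly.

Section 2 introduces the extended system and relates it to
\eqref{sys}. Section 3 bounds its truncations. Section 4 takes the
limit and proves uniqueness.

\section{Basic Mechanics and the Extended System}

We denote the norm and inner product of $L^2(\Omega)$ by $\|\cdot\|$
and $(\cdot,\cdot)$, and set
$(f,h)_{H^k}=\sum_{m\le k}(\nabla^mf,\nabla^mh)$. Let $\PP$ be the
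orthogonal projection onto divergence-free fields, and $\QQ=I-\PP$.
The constants $C$ depend only on $\Omega$ and $W$, and $C_k$ may also
depend on $k$. Replacing $(t,v,p,\mu,W)$ by
$(\beta t,v/\beta,p/\beta^2,\mu/\beta,W/\beta^2)$ changes only such
constants, so we take $\beta=1$.

For a matrix field $U$ with $|U|\le\frac12$, put
\[
F=(I-U)^{-1},\qquad \theta=\log\det F .
\]
We call $U$ \emph{curl-free} if $\partial_jU_{il}=\partial_lU_{ij}$
for all $i,j,l$.

\begin{lemma}\label{curl}
Let $U,v\in H^2$ and $|U|\le\frac12$. Then $F$ satisfies the last
identity in \eqref{con} if and only if $U$ is curl-free. In that case
\begin{gather}
\nabla(Uv)=v\cdot\nabla U+U\nabla v,\qquad
\|\nabla\cdot U\|_{H^1}=\|\nabla U\|_{H^1},\label{id1}\\
\QQ\nabla\cdot U=\nabla\cdot U^T=\nabla\tr U.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
From $\partial_lF=F(\partial_lU)F$ we get
\[
F_{lm}\partial_lF_{ij}-F_{lj}\partial_lF_{im}
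=F_{ia}(\partial_lU_{ab}-\partial_bU_{al})F_{lm}F_{bj},
\]
and $F$ is invertible. This proves the equivalence. The first identity
in \eqref{id1} is the product rule. The others follow on writing
$\widehat U(\xi)=a(\xi)\otimes\xi$ for $\xi\ne0$.
\end{proof}

The \emph{extended system}, for a vector field $v$ and a curl-free
matrix field $U$, is
\begin{equation}\label{ext}
\left\{\begin{array}{l}
v_t-\mu\Delta v=\PP\nabla\cdot\big(S(F)-v\otimes v\big)+\nabla\theta,\\
U_t+\nabla(Uv)=\nabla v.
\end{array}\right.
\end{equation}
No condition is placed on $\nabla\cdot v$ or on $\theta$. The next
lemma shows that incompressible data nevertheless give solutions of
the original problem.

\begin{lemma}\label{recover}
Let $w=(v,U)$ solve \eqref{ext} on $[0,T]$, with $U$ curl-free,
$|U|\le\frac12$, and
\[
w\in L^\infty(0,T;H^2),\qquad w_t\in L^\infty(0,T;L^2),\qquad
\nabla v\in L^2(0,T;H^2).
\]
If $\nabla\cdot v$ and $\theta$ vanish at $t=0$, then they vanish on
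$[0,T]$, and $(v,F)$ solves \eqref{sys}.
\end{lemma}

\begin{proof}
By \eqref{id1}, $U_t+v\cdot\nabla U=(I-U)\nabla v$. Hence
$F_t+v\cdot\nabla F=\nabla v\,F$, and Jacobi's formula gives
$\theta_t+v\cdot\nabla\theta=\nabla\cdot v$. With $z=\QQ v$ we
therefore have
\[
z_t-\mu\Delta z=\nabla\theta,\qquad
\theta_t+v\cdot\nabla\theta=\nabla\cdot z .
\]
Testing with $z$ and $\theta$ yields
\[
\frac12\frac{d}{dt}\big(\|z\|^2+\|\theta\|^2\big)+\mu\|\nabla z\|^2
=\frac12\int_\Omega(\nabla\cdot v)\,\theta^2\,dx
\le C\|\nabla v\|_{H^2}\|\theta\|^2 .
\]
Gronwall's inequality gives $z=0$ and $\theta=0$. The first equation
of \eqref{ext} is now the momentum equation, with
$\nabla p=\QQ\nabla\cdot(S(F)-v\otimes v)$.
\end{proof}

Finally we isolate the linear part of \eqref{ext}. A function of $w$
will be called \emph{quadratic} if it is smooth near
$\{|w|\le\frac12\}$ and vanishes at $0$ together with its first
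derivatives. By \eqref{stress} there are quadratic functions $g$ and
$r$ such that
\[
S(F)=S(I)+U+U^T+\lambda(\tr U)I+g(U),\qquad \theta=\tr U+r(U).
\]
For curl-free $U$, \eqref{id2} gives
$\PP\nabla\cdot S(F)=\nabla\cdot U-\nabla\tr U+\PP\nabla\cdot g(U)$.
The term $-\nabla\tr U$ cancels the linear part of $\nabla\theta$.
Thus the first equation of \eqref{ext} is
\begin{equation}\label{lin}
v_t=\mu\Delta v+\nabla\cdot U+N,\qquad
N=\PP\nabla\cdot\big(g(U)-v\otimes v\big)+\nabla r(U).
\end{equation}

\begin{remark}
Without the force $\nabla\theta$, the linearized equations would leave
$\tr U$ constant in time for divergence-free $v$. One would then need
$\det F=1$ to see that $\tr U$ is quadratic. With this force, $\tr U$
is dissipated along with the rest of $U$.
\end{remark}

\section{Approximate Solutions}

For $R\ge1$ let $J$ be the Fourier projection onto $|\xi|\le R$, and
let $X_R$ be the Hilbert space of pairs $w=(v,U)\in L^2$ with $Jw=w$
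and $U$ curl-free. We use Friedrichs' scheme
\begin{equation}\label{ode}
v_t=\mu\Delta v+\nabla\cdot U+JN,\qquad
U_t=\nabla v-J\nabla(Uv),\qquad w(0)=Jw_0 .
\end{equation}
Fix $\eta>0$ so that $\|w\|_{H^2}\le\eta$ implies $|w|\le\frac12$, and
write $\kappa=\min\{1,\mu\}$.

\begin{theorem}\label{approx}
There is $c_1>0$, depending only on $\Omega$ and $W$, with the
following property. Let $k\ge2$, and let $w_0=(v_0,U_0)\in H^k$ have
$U_0$ curl-free and $\|w_0\|_{H^2}\le c_1\kappa$. Then \eqref{ode} has
a solution in $X_R$ for all $t\ge0$, with $\|w\|_{H^2}\le\eta$ and
\begin{equation}\label{bound}
\|w(t)\|_{H^2}^2+\mu\int_0^t\|\nabla v\|_{H^2}^2\,ds
\le3\|w_0\|_{H^2}^2 .
\end{equation}
For each $T<\infty$, the norms of $w$ in $L^\infty(0,T;H^k)$ and of
$\nabla v$ in $L^2(0,T;H^k)$ are bounded independently of $R$.
\end{theorem}

We use the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, and
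the Sobolev inequality
\begin{equation}\label{sob}
\|f-\bar f\|\le C\|\nabla f\|_{L^{2n/(n+2)}},\qquad f\in L^2,
\end{equation}
where $\bar f$ is the mean of $f$ on $\mathbb T^n$ and $\bar f=0$ on
$\mathbb R^n$. We also use Moser's inequalities
\cite[Chapter 2]{Majda}, \cite[Chapter 13, \S3]{Taylor}:
\begin{gather}
\|\nabla^if\otimes\nabla^{m-i}h\|\le
C_m\big(\|f\|_{L^\infty}\|h\|_{H^m}+\|h\|_{L^\infty}\|f\|_{H^m}\big),
\quad 0\le i\le m,\label{moser1}\\
\|G(w)\|_{H^m}\le C_{m,G}\|w\|_{H^m}\quad
\text{if }|w|\le\tfrac12,\label{moser2}
\end{gather}
where $G$ is smooth near $\{|w|\le\frac12\}$ and $G(0)=0$. The
following lemma collects all the nonlinear estimates needed for
Theorem \ref{approx}.

\begin{lemma}\label{nonlin}
Let $w\in X_R$ and $\|w\|_{H^2}\le\eta$. Put
$B_k=(N,v)_{H^k}-(\nabla(Uv),U)_{H^k}$. Then
\begin{align}
\|N\|_{H^1}+\|\nabla(Uv)\|_{H^1}
&\le C\|w\|_{H^2}\|\nabla w\|_{H^1},\label{n1}\\
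|B_2|&\le C\|w\|_{H^2}\|\nabla w\|_{H^1}\|\nabla v\|_{H^2},\label{n2}\\
|B_k|&\le C_k\big(\|w\|_{H^k}\|\nabla v\|_{H^k}
+\|\nabla v\|_{H^2}\|w\|_{H^k}^2\big).\label{n3}
\end{align}
\end{lemma}

\begin{proof}
If $q$ is quadratic, then $|\nabla q(w)|\le C|w||\nabla w|$ and
$|\nabla^2q(w)|\le C(|w||\nabla^2w|+|\nabla w|^2)$. By \eqref{sob} and
H\"older's inequality,
$\|q(w)-\overline{q(w)}\|\le C\|w\|_{L^n}\|\nabla w\|$. Together with
the two embeddings this gives
\begin{equation}\label{quad}
\|q(w)-\overline{q(w)}\|_{H^2}\le C\|w\|_{H^2}\|\nabla w\|_{H^1},
\end{equation}
and \eqref{n1} follows.

Integration by parts gives
\[
(N,v)_{H^k}=-\big(g(U)-v\otimes v,\nabla\PP v\big)_{H^k}
-\big(r(U),\nabla\cdot v\big)_{H^k}.
\]
On the torus we may subtract the means of the first factors, since the
second factors have mean zero. Thus this part of $B_k$ satisfies
\eqref{n2} by \eqref{quad}, and \eqref{n3} by \eqref{moser2}.

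It remains to bound
$T_m=(\nabla^m(v\cdot\nabla U+U\nabla v),\nabla^mU)$ for $m\le k$; see
\eqref{id1}. The term with $m+1$ derivatives on $U$ equals
$-\frac12(\nabla\cdot v,|\nabla^mU|^2)$. Every other term pairs
$\nabla^mU$ with a product of $\nabla^i\nabla v$ and $\nabla^{m-i}U$.
Hence \eqref{moser1} gives
\[
|T_m|\le C_m\big(\|\nabla v\|_{L^\infty}\|U\|_{H^m}
+\|U\|_{L^\infty}\|\nabla v\|_{H^m}\big)\|\nabla^mU\| .
\]
This proves \eqref{n3}, and it bounds $T_1$ and $T_2$ by the right
side of \eqref{n2}. The same bound for
$T_0=(\nabla v,U^TU-\frac12|U|^2I)$ follows from \eqref{quad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
All Sobolev norms are equivalent on $X_R$, and gradients are
curl-free. The right side of \eqref{ode} is therefore a bounded
Lipschitz map from $\{w\in X_R:\|w\|_{H^2}\le\eta\}$ into $X_R$. By
Picard's theorem, the solution exists as long as it stays inside this
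ball. Since $Jw=w$, the operator $J$ drops out of all the inner
products below. Testing \eqref{ode} with $w$ in $H^k$ gives
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|w\|_{H^k}^2+\mu\|\nabla v\|_{H^k}^2=B_k .
\end{equation}

\textbf{Step 1.} \emph{The bound in $H^2$.} By \eqref{ode} and
\eqref{id1},
\begin{align*}
\frac{d}{dt}(v,\nabla\cdot U)_{H^1}
&=\|\nabla U\|_{H^1}^2+(\mu\Delta v+N,\nabla\cdot U)_{H^1}\\
&\qquad-\|\nabla v\|_{H^1}^2+(\nabla v,\nabla(Uv))_{H^1}.
\end{align*}
Young's inequality and \eqref{n1} then give
\begin{equation}\label{cross}
\frac{d}{dt}(v,\nabla\cdot U)_{H^1}\ge
\frac12\|\nabla U\|_{H^1}^2-(1+\mu^2)\|\nabla v\|_{H^2}^2
-C\|w\|_{H^2}\|\nabla w\|_{H^1}^2 .
\end{equation}
Set $\delta=\mu/(2+2\mu^2)$, so that $\delta\le\min\{\frac14,\mu\}$
and $\mu\delta\ge\kappa^2/4$. Define
\[
\mathcal E=\frac12\|w\|_{H^2}^2-\delta(v,\nabla\cdot U)_{H^1},\qquad
\mathcal D=\mu\|\nabla v\|_{H^2}^2+\delta\|\nabla U\|_{H^1}^2 .
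\]
Then $\frac38\|w\|_{H^2}^2\le\mathcal E\le\frac58\|w\|_{H^2}^2$ and
$\delta\|\nabla w\|_{H^1}^2\le\mathcal D$. Subtract $\delta$ times
\eqref{cross} from \eqref{energy} with $k=2$, and use \eqref{n2}:
\begin{align*}
\mathcal E'+\frac12\mathcal D
&\le C\|w\|_{H^2}\big(\|\nabla w\|_{H^1}\|\nabla v\|_{H^2}
+\delta\|\nabla w\|_{H^1}^2\big)\\
&\le C\|w\|_{H^2}\big((\mu\delta)^{-1/2}+1\big)\mathcal D
\le C_0\kappa^{-1}\|w\|_{H^2}\mathcal D .
\end{align*}
Choose $c_1$ with $2c_1=\min\{\eta,1/(4C_0)\}$. As long as
$\|w\|_{H^2}<2c_1\kappa$, we have
$\mathcal E'+\frac14\mathcal D\le0$. Integration gives \eqref{bound},
and in particular $\|w\|_{H^2}\le\sqrt3\,c_1\kappa$. The norm can
therefore never reach $2c_1\kappa$. So the solution is global, and
\eqref{bound} holds for all $t$.

\textbf{Step 2.} \emph{The bound in $H^k$.} By \eqref{energy},
\eqref{n3} and Young's inequality,
\[
\frac{d}{dt}\|w\|_{H^k}^2+\mu\|\nabla v\|_{H^k}^2
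\le C_k\big(\mu^{-1}+\|\nabla v\|_{H^2}\big)\|w\|_{H^k}^2 .
\]
By \eqref{bound}, the integral of the coefficient over $[0,T]$ is
bounded independently of $R$. Gronwall's inequality completes the
proof.
\end{proof}

\section{Global Existence}

We seek solutions in the class that is called classical in
\cite[Theorem 3.1]{LLZ}: for all $T<\infty$ and $0\le 2j\le k$,
\begin{equation}\label{class}
\left\{\begin{array}{l}
\partial_t^jv\in L^\infty(0,T;H^{k-2j})\cap L^2(0,T;H^{k-2j+1}),\\
\partial_t^jE\in L^\infty(0,T;H^{k-2j}).
\end{array}\right.
\end{equation}
The equations then hold almost everywhere. For $k\ge4$, interpolation
and Sobolev embedding show that every term in them is continuous.

Let $v_0,E_0\in H^k$ satisfy \eqref{con} and
$\|v_0\|_{H^2}^2+\|E_0\|_{H^2}^2\le c\kappa^2$. Put $U_0=I-F_0^{-1}$.
If $c$ is small, then \eqref{moser2} and Lemma \ref{curl} show that
$w_0=(v_0,U_0)$ satisfies the hypotheses of Theorem \ref{approx}, and
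that $\|U_0\|_{H^2}\le C\|E_0\|_{H^2}$. The choice of $c$ is
independent of $k$ and $\mu$. Let $w^R$ be the solution of
\eqref{ode}.

We first let $R\to\infty$. The functions $w^R$ are bounded in
$L^\infty(0,\infty;H^2)$, and by \eqref{ode} and \eqref{n1} their time
derivatives are bounded in $L^\infty(0,\infty;L^2)$. By the theorems
of Rellich and Arzel\`a--Ascoli, a subsequence converges in
$C([0,T];L^2_{\rm loc})$, for every $T$, to a limit $w=(v,U)$ with
$w(0)=w_0$. The limit inherits all the bounds above, as well as
$|w|\le\frac12$, and $U$ is curl-free. For quadratic $q$, the functions
$q(w^R)$ are bounded in $L^2((0,T)\times\Omega)$ and converge to
$q(w)$ locally, hence weakly. Each nonlinear term in \eqref{ode} is
$J$ applied to a fixed first-order Fourier multiplier acting on such a
function, and $J\to I$ strongly. Thus $w$ solves \eqref{ext}.

By Lemma \ref{recover}, $v$ and $F=(I-U)^{-1}$ solve \eqref{sys} for
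all time. By \eqref{moser2}, $\|E\|_{H^k}\le C_k\|U\|_{H^k}$, so
\eqref{class} holds for $j=0$. Suppose it holds up to order $j$, where
$s=k-2j\ge2$, and apply $\partial_t^j$ to
\[
v_t=\mu\Delta v+\PP\nabla\cdot\big(S(F)-v\otimes v\big),\qquad
E_t=\nabla v\,F-v\cdot\nabla E .
\]
Since $H^s$ is an algebra and $H^s\cdot H^{s-1}\subset H^{s-1}$, every
term on the right other than $\mu\Delta\partial_t^jv$ lies in
$L^\infty(0,T;H^{s-1})$. That term lies in
$L^\infty(0,T;H^{s-2})\cap L^2(0,T;H^{s-1})$. This gives
\eqref{class} for $j+1$.

It remains to prove uniqueness. Let $(v,F)$ and
$(\tilde v,\tilde F)$ be any two solutions in the class \eqref{class}
with $k=2$ and the same data. By interpolation, $F-I$ and
$\tilde F-I$ belong to $C([0,T];H^{7/4})$. Hence $F$ and $\tilde F$
take values in a compact subset of the domain of $S$, on which $S$ is
Lipschitz. The differences $u=v-\tilde v$ and $H=F-\tilde F$ satisfy
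$\nabla\cdot u=0$ and
\begin{align*}
u_t+v\cdot\nabla u+u\cdot\nabla\tilde v+\nabla(p-\tilde p)
&=\mu\Delta u+\nabla\cdot\big(S(F)-S(\tilde F)\big),\\
H_t+v\cdot\nabla H+u\cdot\nabla\tilde F&=\nabla u\,F+\nabla\tilde v\,H .
\end{align*}
Test with $u$ and $H$, and use
$\|u\cdot\nabla\tilde F\|\le C\|u\|_{H^1}\|\nabla\tilde F\|_{H^1}$.
With a constant $K$ depending on the two solutions and on $T$,
\begin{align*}
&\frac12\frac{d}{dt}\big(\|u\|^2+\|H\|^2\big)+\mu\|\nabla u\|^2\\
&\qquad\le\|\nabla\tilde v\|_{L^\infty}\big(\|u\|^2+\|H\|^2\big)
+K\big(\|u\|+\|\nabla u\|\big)\|H\| .
\end{align*}
Since $\nabla\tilde v\in L^1(0,T;L^\infty)$, the inequalities of Young
and Gronwall give $u=0$ and $H=0$.

Combining these facts with \eqref{bound}, we have proved the following
theorem.

\begin{theorem}\label{main}
Let $\Omega=\mathbb R^n$ or $\mathbb T^n$, $n=2,3$, and let $W$
satisfy \eqref{stress}. There are constants $c,C_*>0$, depending only
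on $\Omega$ and $W$, such that the following holds for every $\mu>0$
and every integer $k\ge2$. If $v_0,E_0\in H^k(\Omega)$ satisfy
\eqref{con} and
\[
\|v_0\|_{H^2}^2+\|E_0\|_{H^2}^2\le c\min\{1,\mu^2\},
\]
then \eqref{sys}--\eqref{data} has a unique global solution $(v,F)$ in
the class \eqref{class}, and
\[
\sup_{t\ge0}\big(\|v\|_{H^2}^2+\|E\|_{H^2}^2\big)
+\mu\int_0^\infty\|\nabla v\|_{H^2}^2\,dt
\le C_*\big(\|v_0\|_{H^2}^2+\|E_0\|_{H^2}^2\big).
\]
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{LLZ} assumes
$\|v_0\|_{H^2}^2+\|E_0\|_{H^2}^2<\mu^8/(M(1+\mu^{12}))$ with $M$
large, and bounds the same norms of the solution by
$\mu^2/(2C(1+\mu^3))$. Treating $\mu\le1$ and $\mu\ge1$ separately,
one checks that
\[
\frac{\mu^8}{1+\mu^{12}}\le\min\{1,\mu^2\},\qquad
\frac{\mu^8}{1+\mu^{12}}\le\frac{2\mu^2}{1+\mu^3}.
\]
So that theorem follows from Theorem \ref{main}, for any given $C$, as
soon as $M\ge\max\{1/c,\,4CC_*\}$.
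\end{remark}

\end{document}
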